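# The global nilpotent cone in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group and $X$ a smooth projective curve of genus $g\ge 2$, over an algebraically closed field of characteristic $p$. In characteristic zero, a theorem of Laumon and Faltings says that the global nilpotent cone is Lagrangian in the cotangent stack of the moduli stack of $G$-bundles on $X$. We determine exactly when this holds for $p>0$: it holds if and only if $p$ is good for $G$ and the centre of $G$ is smooth. In all other cases the nilpotent Higgs fields on *every* $G$-bundle form a cone of dimension at least $2(p-1)(g-1)-1$. In particular, there are then no very stable bundles.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$, with Lie algebra $\mathfrak g$. Let $X$ be a smooth connected projective curve over $k$ of genus $g\geq 2$, with canonical bundle $\omega$. The stack $\mathrm{Bun}_G$ of $G$-bundles on $X$ is smooth of dimension $(g-1)\dim G$. A cotangent vector at a bundle $E$ is a *Higgs field*, that is, a section of $\mathfrak g^*_E\otimes\omega$. The nilpotent Higgs fields on $E$ form a closed cone $\mathrm{Nilp}(E)$, and together these cones form the *global nilpotent cone* $\mathrm{Nilp}_G\subset T^*\mathrm{Bun}_G$. Following Drinfeld and Laumon, $E$ is called *very stable* if $\mathrm{Nilp}(E)=0$.

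In characteristic zero, $\mathrm{Nilp}_G$ is Lagrangian. This was proved by Laumon [Lau] for vector bundles and by Faltings [Fal] in general, and other proofs are due to Beilinson–Drinfeld [BD] and Ginzburg [Gin]. The theorem implies that very stable bundles exist, that the Hitchin morphism is flat, and that $\mathcal D$-modules on $\mathrm{Bun}_G$ with nilpotent singular support are holonomic.

The same cone defines the automorphic category in the geometric Langlands theory over fields of positive characteristic. In that setting Arinkin, Gaitsgory, Kazhdan, Raskin, Rozenblyum and Varshavsky prove that $\mathrm{Nilp}_G$ is half-dimensional under assumptions on the characteristic [AGKRRV, Appendix D]. These assumptions are inherited by later work, including that of Gaitsgory and Raskin [GR]. This leaves the question of which characteristics the theorem really allows. We know of no earlier necessary condition, and in this paper we give the complete answer.

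From now on $k$ has characteristic $p>0$, and we put
$$m=2(p-1)(g-1)-1\geq 1 .$$
The centre $Z(G)$ is always taken in the scheme-theoretic sense. Our main result is the following.

**Theorem 1.** *Let $G$ be a connected reductive group.*

1. *If $p$ is good for $G$ and $Z(G)$ is smooth, then $\mathrm{Nilp}_G$ is Lagrangian, and the very stable bundles form a dense open substack of $\mathrm{Bun}_G$.*
2. *If $p$ is bad for $G$ or $Z(G)$ is not smooth, then $\dim\mathrm{Nilp}(E)\geq m$ for every $G$-bundle $E$ on $X$.*

The new content is part (2). Part (1) is essentially known: its proof is the argument of [Gin], adapted to positive characteristic as in [AGKRRV]. We include it so that the two parts have complementary hypotheses.

The smallest instance of (2) can be seen by hand. Let $G=\mathrm{SL}_2$ and $p=2$, so that $\mathfrak g^*$ is the space of $2\times2$ matrices modulo scalars. Over an algebraically closed field every matrix of trace zero is the sum of a scalar and a nilpotent matrix. So the nilpotent elements of $\mathfrak g^*$ form a linear subspace, which is the Frobenius twist of the natural module. Hence $\mathrm{Nilp}(E)=H^0(X,F^*E\otimes\omega)$, where $F$ is the absolute Frobenius morphism, and this has dimension at least $2g-2$.

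For most groups we have no such explicit description. Instead we obtain nilpotent Higgs fields by reduction from characteristic zero, as explained in Section 4.

Our first corollary shows that several basic properties of the nilpotent cone stand or fall together, independently of the curve.

**Corollary 1.** *The following are equivalent.*

1. *$\mathrm{Nilp}_G$ is Lagrangian.*
2. *$\dim\mathrm{Nilp}_G=\dim\mathrm{Bun}_G$.*
3. *There is a very stable $G$-bundle on $X$.*
4. *The prime $p$ is good for $G$ and $Z(G)$ is smooth.*

*If these conditions fail, then $\dim\mathrm{Nilp}_G\geq\dim\mathrm{Bun}_G+m$.*

For simple groups the criterion takes the following form.

**Corollary 2.** *Let $G$ be simple. Then the conditions of Corollary 1 fail precisely for the primes in Table 1.*

**Table 1.** The primes for which no $G$-bundle is very stable.

| $G$ | $p$ |
|---|---|
| $\mathrm{SL}_n/\mu_d$, where $d\mid n$ | divisors of $n/d$ |
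| $B_n\ (n\ge2)$, $C_n\ (n\ge3)$, $D_n\ (n\ge4)$ | $2$ |
| $G_2,\ F_4,\ E_6,\ E_7$ | $2,3$ |
| $E_8$ | $2,3,5$ |

Thus the theorem of Laumon and Faltings holds in every characteristic for $\mathrm{GL}_n$ and $\mathrm{PGL}_n$, but not for $\mathrm{SL}_n$. It also fails for $G_2$ when $p=3$ and for $\mathrm{SO}_{2n+1}$ $(n\geq2)$ when $p=2$, although in these cases $p$ is not a torsion prime for the dual group.

In Section 9 we prove a companion result, Theorem 2, for Higgs fields with values in $\mathfrak g$. There the centre is replaced by the fundamental group.

## 2. Notation

Fix a maximal torus and a Borel subgroup $T\le B$ of $G$. Let $\mathfrak t$ and $\mathfrak b$ be their Lie algebras, and let $\mathfrak n$ be the Lie algebra of the unipotent radical of $B$. We write $\Lambda$ for the character group of $T$, $\Phi$ for the root system, $W$ for the Weyl group and $G_{\rm ad}$ for the adjoint group. Simple roots are numbered as in [Bou].

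The character group of $Z(G)$ is $\Lambda/\mathbb Z\Phi$. So $Z(G)$ is smooth if and only if $\Lambda/\mathbb Z\Phi$ has no $p$-torsion. The prime $p$ is *bad* for $G$ if it is $2$ and $\Phi$ has a component not of type $A$, or it is $3$ and $\Phi$ has an exceptional component, or it is $5$ and $\Phi$ has a component $E_8$. Otherwise $p$ is *good*.

Let $\mathfrak b^\perp\subset\mathfrak n^\perp\subset\mathfrak g^*$ be the annihilators of $\mathfrak b$ and $\mathfrak n$. Restriction to $\mathfrak t$ gives a $B$-invariant map
$$\varepsilon:\mathfrak n^\perp\to\mathfrak t^*=\Lambda\otimes k$$
with kernel $\mathfrak b^\perp$. We also regard $\mathfrak t^*$ as the subspace of $T$-fixed vectors in $\mathfrak g^*$. An element $\xi\in\mathfrak t^*$ is *regular* if $\langle\xi,\alpha^\vee\rangle\neq0$ for all $\alpha\in\Phi$. The same notation is used after extension of scalars, and for the split form of $G$ over other rings.

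The *null cone* of a $G$-module $M$ is the set of vectors whose orbit closure contains $0$. By the Hilbert–Mumford criterion, the null cone of $\mathfrak g^*$ is $\mathcal N=G\cdot\mathfrak b^\perp$. Its elements are called *nilpotent*. For a $G$-bundle $E$, let $M_E$ be the associated vector bundle, and let
$$N_E(M)\subset H^0(X,M_E\otimes\omega)$$
be the closed cone of sections with values in the null cone. Membership may be tested at the generic point of $X$. By definition, $\mathrm{Nilp}(E)=N_E(\mathfrak g^*)$.

A *chart* is a smooth morphism $S\to\mathrm{Bun}_G$ from a smooth connected variety. The pullback of $\mathrm{Nilp}_G$ to a chart is a closed subset $\mathrm{Nilp}_S$ of $T^*S$. We call $\mathrm{Nilp}_G$ *Lagrangian* if, for every chart, each reduced irreducible component of $\mathrm{Nilp}_S$ has dimension $\dim S$ and the symplectic form vanishes on its smooth locus.

Finally, let $\zeta$ be a primitive $p$-th root of unity in characteristic zero, and let $R$ be the ring obtained by adjoining $\zeta$ to the Witt vectors of $k$. It is a complete discrete valuation ring with uniformiser $1-\zeta$ and residue field $k$. We write $L$ for its field of fractions. Reduction modulo the maximal ideal is denoted by a bar.

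## 3. Preliminaries

We begin with two standard results on invariants and nilpotent orbits.

**Theorem 3.1** (Chevalley; see [Jan, §7]). *Let $G$ be split semisimple of rank $r$ over a field of characteristic zero. The invariant polynomials on $\mathfrak g^*$ are freely generated by homogeneous elements $f_1,\dots,f_r$, whose degrees satisfy $d_i\ge2$ and $\sum(2d_i-1)=\dim G$. Restriction to $\mathfrak t^*$ is an isomorphism onto the ring of $W$-invariants.*

By Riemann–Roch, these degrees satisfy
$$\sum_{i=1}^r h^0(X,\omega^{d_i})=(g-1)\dim G. \tag{3.1}$$

**Theorem 3.2** ([Jan, §§2, 5, 7]). *Let $H$ be $\mathrm{GL}_n$, or a simply connected simple group not of type $A$ for which $p$ is good. Then the following hold.*

1. *The Lie algebra $\mathfrak h$ has a non-degenerate invariant symmetric form.*
2. *There are finitely many nilpotent orbits in $\mathfrak h$, and their orbit maps are separable.*
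3. *For each nilpotent $e\in\mathfrak h$ there is a parabolic subgroup $P$ with $C_H(e)\le P$ and $e\in\mathrm{Lie}\,R_u(P)$.*
4. *The nilpotent cone is the zero set of $\mathrm{rank}(H)$ homogeneous invariants, which have the same degrees as in characteristic zero.*

The next lemma allows us to pass from $G$ to a quotient.

**Lemma 3.3.** *Let $M'\to M$ be a homomorphism of $G$-modules such that $G$ acts trivially on its kernel. Then $\dim N_E(M)\ge\dim N_E(M')$ for every $G$-bundle $E$.*

*Proof.* The induced linear map on sections takes $N_E(M')$ into $N_E(M)$. A non-zero fixed vector does not lie in the null cone, so the kernel of this linear map meets $N_E(M')$ only in $0$. A linear map with this property is finite on the cone. ∎

Suppose that $\Phi'$ is a union of components of $\Phi$, and that $\Lambda'$ is a lattice with $\mathbb Z\Phi'\subset\Lambda'\subset\Lambda\cap\mathbb Q\Phi'$. There is a semisimple quotient $G'$ of $G$ with root system $\Phi'$ and character group $\Lambda'$. It is obtained by factoring out the remaining simple factors, and then a central subgroup scheme. We call $G'$ a *standard quotient* of $G$.

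**Corollary 3.4.** *If the conclusion of Theorem 1(2) holds for a standard quotient $G'$ of $G$, then it holds for $G$.*

*Proof.* The image of $\mathfrak g\to\mathfrak g'$ contains all root spaces. So $T$, and hence $G$, acts trivially on the kernel of $\mathfrak g'^*\to\mathfrak g^*$. Now apply Lemma 3.3. ∎

**Lemma 3.5.** *Let $G$ be semisimple and $M$ a $G$-module. Suppose that the common zeros of homogeneous invariants of positive degrees $e_1,\dots,e_l$ all lie in the null cone. Then for every $G$-bundle $E$,*
$$\dim N_E(M)\geq(g-1)\dim M-\sum_i h^0(X,\omega^{e_i}).$$

*Proof.* The bundle $M_E$ has degree zero, so $h^0(M_E\otimes\omega)\ge(g-1)\dim M$. The vanishing of an invariant of degree $e$ imposes $h^0(\omega^e)$ homogeneous equations on a section. ∎

## 4. Strategy for the proof of Theorem 1

Part (1) is proved in Section 5. The point is that a nilpotent element defined over a possibly imperfect field annihilates a parabolic subalgebra defined over the same field.

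For part (2) we lift $X$ and $E$ to characteristic zero. Suppose that $v\in\Lambda\otimes R$ is an eigenvector of an element of $W$ with eigenvalue $\zeta$, and that $s$ is a section of $\omega^p$. Then the multivalued form $v\,s^{1/p}$ has single-valued invariants. A dimension count in characteristic zero produces Higgs fields with these invariants.

If the reduction $\bar v$ is regular and $\bar s$ is not a $p$-th power, then no Higgs field in characteristic $p$ can have the eigenvalues $\bar v\,\bar s^{1/p}$. The reason is that regular eigenvalues are separable over the function field. So the Higgs fields we have produced cannot be integral, and their leading terms are non-zero nilpotent Higgs fields on $E$. This is made precise in Section 6.

It then remains to find $v$. We do this in Section 7 when the centre is not smooth, and in Section 8 when $p$ is bad. The two families $(B_n,2)$ and $(G_2,3)$ are treated separately, using Lemma 3.5.

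Several ingredients have well-known antecedents. Regular eigenvectors in characteristic zero were studied by Springer [Spr]. The connection between torsion primes and stabilisers in $W$ which are not generated by reflections is due to Steinberg [Ste75]. The relation between very stability and properness of the Hitchin map on a cotangent fibre is the subject of [PP]. A different failure in small characteristic, that of Behrend's conjecture for $G_2$ when $p=2$, was found by Heinloth [Hei].

## 5. Good characteristic and smooth centre

In this section we prove Theorem 1(1).

Since $Z(G)$ is smooth, so is $G\to G_{\rm ad}$. Thus $\mathfrak g_{\rm ad}^*$ is the annihilator of $\mathrm{Lie}\,Z(G)$ in $\mathfrak g^*$, and it contains $\mathcal N$. Moreover $\mathrm{Bun}_G\to\mathrm{Bun}_{G_{\rm ad}}$ is smooth, because $H^1(X,\mathfrak g_E)\to H^1(X,(\mathfrak g_{\rm ad})_E)$ is surjective. A chart for $G$ is therefore a chart for $G_{\rm ad}$, with the same set $\mathrm{Nilp}_S$. So we may assume that $G$ is adjoint.

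**Lemma 5.1.** *The cone $\mathcal N$ is a finite union of orbits. For each such orbit $O$ there is a parabolic subgroup $P$ and an equivariant morphism $O\to G/P$, written $\varphi\mapsto P_\varphi$, such that $\varphi$ vanishes on $\mathrm{Lie}\,P_\varphi$. Moreover, $\mathcal N$ is the zero set of homogeneous invariants of degrees $d_1,\dots,d_r$.*

*Proof.* We may assume that $G$ is simple. Let $H=\mathrm{GL}_n$ if $G=\mathrm{PGL}_n$, and let $H$ be the simply connected cover otherwise. Then $H\to G$ is smooth. As above, $\mathcal N$ is the null cone of $\mathfrak h^*$, which the invariant form identifies with the nilpotent cone of $\mathfrak h$.

By Theorem 3.2, the orbit of $e$ is isomorphic to $H/C_H(e)$. This maps to $H/P$, and $e$ is orthogonal to $\mathrm{Lie}\,P$. The last assertion follows from Theorem 3.2(4). For $\mathrm{PGL}_n$ we have $\mathfrak g^*=\mathfrak{sl}_n$, and we omit the trace. ∎

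Let $S$ be a chart and $Z$ a reduced irreducible component of $\mathrm{Nilp}_S$. On $X\times Z$ we have a tautological bundle $\mathcal E$ with a nilpotent Higgs field $\varphi$. At the generic point of $X\times Z$, the field $\varphi$ lies in the twist by $\mathcal E$ of a single orbit $O$. Lemma 5.1 then gives a reduction of $\mathcal E$ to $P$ at that point.

Since $G/P$ is proper, the reduction extends over the curve $X_{k(Z)}$. Hence it extends over $X\times Z^\circ$ for some smooth dense open subset $Z^\circ$ of $Z$. The field $\varphi$ vanishes on the subbundle of $\mathfrak g_{\mathcal E}$ associated with $\mathfrak p=\mathrm{Lie}\,P$, since it does so generically.

Let $\theta$ be the tautological $1$-form on $T^*S$. Its value on a tangent vector to $Z^\circ$ at $z$ is the Serre pairing of $\varphi_z$ with the Kodaira–Spencer class in $H^1(X,\mathfrak g_{\mathcal E_z})$. This class comes from $H^1(X,\mathfrak p_{\mathcal E_z})$, so the pairing is zero. Hence $\theta$ and $d\theta$ vanish on $Z^\circ$, and therefore on the smooth locus of $Z$. In particular $\dim Z\le\dim S$.

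For the opposite inequality, let $e$ be the relative dimension of $S\to\mathrm{Bun}_G$. The pullback of $T^*\mathrm{Bun}_G$ is locally defined in $T^*S$ by $e$ equations. By Lemma 5.1 and (3.1), the set $\mathrm{Nilp}_S$ is defined inside it by a further $(g-1)\dim G=\dim S-e$ equations. Thus $\dim Z\ge\dim S$, and $\mathrm{Nilp}_G$ is Lagrangian.

The points of $S$ which are not very stable form the image of the projectivisation of $\mathrm{Nilp}_S$. This image is closed and has dimension less than $\dim S$. This completes the proof of Theorem 1(1).

## 6. Reduction from characteristic zero

In this section we prove the criterion on which most cases of Theorem 1(2) rest. We say that $G$ *has property* $(*)$ if there exist $w\in W$ and $v\in\Lambda\otimes R$ such that
$$wv=\zeta v\qquad\text{and}\qquad \bar v\in\Lambda\otimes k\ \text{ is regular.}$$

We first record that regular eigenvalues are separable.

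**Lemma 6.1.** *Let $F\supset k$ be a separably closed field with algebraic closure $F^{\rm a}$, and let $\varphi\in\mathfrak g^*\otimes F$. Suppose that $\varphi$ is $G(F^{\rm a})$-conjugate to an element $\psi\in\mathfrak n^\perp\otimes F^{\rm a}$ with $\varepsilon(\psi)$ regular. Then $\varepsilon(\psi)\in\mathfrak t^*\otimes F$.*

*Proof.* Let
$$Y=G\times^B\{\psi\in\mathfrak n^\perp:\varepsilon(\psi)\text{ is regular}\},$$
and let $\mu:Y\to\mathfrak g^*$ be the action map. We claim that $\mu$ is étale.

Source and target are smooth of the same dimension. The differential at $(1,\psi)$ is surjective if and only if the pairing
$$\mathfrak g/\mathfrak b\times\mathfrak n\to F^{\rm a},\qquad(x,y)\mapsto\psi([x,y])$$
is non-degenerate. Use the bases of root vectors $e_{-\alpha}$ and $e_\beta$, with $\alpha$ and $\beta$ positive. If $\beta\neq\alpha$ and $\mathrm{ht}\,\beta\ge\mathrm{ht}\,\alpha$, then $[e_{-\alpha},e_\beta]\in\mathfrak n$, so this entry is zero. The diagonal entries are $\pm\langle\varepsilon(\psi),\alpha^\vee\rangle$. The matrix is therefore triangular and invertible, which proves the claim.

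The fibre of $\mu$ over $\varphi$ is étale over $F$, so all its geometric points are $F$-rational. Since $\varepsilon$ induces a $k$-morphism $Y\to\mathfrak t^*$, the result follows. ∎

**Proposition 6.2.** *Let $G$ be semisimple with property $(*)$. Then $\dim\mathrm{Nilp}(E)\geq m$ for every $G$-bundle $E$.*

*Proof.* Put $\delta=\dim\mathrm{Nilp}(E)$ and suppose that $\delta<m$.

*Step 1: lifting.* Lift $X$ to a smooth projective curve $\mathcal X$ over $R$ [SGA1, III.7.4]. We also write $\omega$ for its relative canonical bundle. The stack of $G$-bundles on $\mathcal X$ is smooth over $R$, so $E$ lifts to a bundle $\mathcal E$ on $\mathcal X$.

The $R$-module $V=H^0(\mathcal X,\mathfrak g^*_{\mathcal E}\otimes\omega)$ is free, of rank at least $(g-1)\dim G$. Its reduction $\bar V$ embeds in $H^0(X,\mathfrak g_E^*\otimes\omega)$. Choose a subspace of $\bar V$ of codimension at most $\delta$ which meets $\mathrm{Nilp}(E)$ only in $0$. Lift it to a direct summand $V'$ of $V$.

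The module $D=H^0(\mathcal X,\omega^p)$ is free of rank $(2p-1)(g-1)$, and $\bar D=H^0(X,\omega^p)$. The $p$-th powers of sections of $\omega$ form a $k$-subspace of $\bar D$ of dimension $g$. A complement to it has dimension $(2p-1)(g-1)-g=m$. Lift such a complement to a direct summand $D'$ of $D$.

*Step 2: a system of equations.* Let $f_1,\dots,f_r$ be the invariants of Theorem 3.1 over $L$, and let $w,v$ be as in $(*)$. We have $f_i(v)=f_i(wv)=\zeta^{d_i}f_i(v)$, so $f_i(v)=0$ unless $p$ divides $d_i$. For $(\varphi,s)\in V'_L\oplus D'_L$, consider the equations
$$f_i(\varphi)=f_i(v)\,s^{d_i/p}\quad\text{in }H^0(\mathcal X_L,\omega^{d_i}),\qquad 1\le i\le r. \tag{6.1}$$
The right side is read as $0$ when $p\nmid d_i$.

By (3.1), these are $(g-1)\dim G$ scalar equations. The number of unknowns is at least $(g-1)\dim G-\delta+m$, which is larger. The origin is a solution, so there is a non-zero solution over some finite extension of $L$.

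The system is preserved by $(\varphi,s)\mapsto(c\varphi,c^ps)$. After a further finite extension, with valuation ring $R'$, we may therefore assume that
$$\varphi\in V'\otimes R',\qquad s\in D'\otimes R',\qquad(\bar\varphi,\bar s)\neq(0,0).$$
The residue field of $R'$ is again $k$.

*Step 3: the eigenvalues of $\bar\varphi$.* Put $K=k(X)$. Trivialise $\omega$ over the local ring of $\mathcal X_{R'}$ at the generic point of $X$. Let $\mathcal O$ be the strict henselisation of this ring. Its residue field is a separable closure $K^{\rm s}$ of $K$. Trivialise $\mathcal E$ over $\mathcal O$, so that $\varphi\in\mathfrak g^*\otimes\mathcal O$ and $s\in\mathcal O$.

Let $\mathcal O^{\rm a}$ be the integral closure of $\mathcal O$ in an algebraic closure of its field of fractions. It is a valuation ring, whose residue field is an algebraic closure $K^{\rm a}$ of $K^{\rm s}$. Choose $u\in\mathcal O^{\rm a}$ with $u^p=s$. Then (6.1) says that $f_i(\varphi)=f_i(uv)$ for all $i$.

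Over the field of fractions of $\mathcal O^{\rm a}$, the element $\varphi$ is conjugate into $\mathfrak n^\perp$. Since $G/B$ is proper and $G\to G/B$ is Zariski locally trivial, the conjugating element can be chosen in $G(\mathcal O^{\rm a})$. Thus $\varphi$ is $G(\mathcal O^{\rm a})$-conjugate to some $\psi\in\mathfrak n^\perp\otimes\mathcal O^{\rm a}$.

The element $\varepsilon(\psi)$ is a limit of $T$-conjugates of $\psi$, so
$$f_i(\varepsilon(\psi))=f_i(\psi)=f_i(uv)\quad\text{for all }i.$$
By Theorem 3.1, $\varepsilon(\psi)=u\cdot w'v$ for some $w'\in W$. Reducing, we find that $\bar\varphi$ is $G(K^{\rm a})$-conjugate to $\bar\psi$, where
$$\bar\psi\in\mathfrak n^\perp\otimes K^{\rm a}\qquad\text{and}\qquad\varepsilon(\bar\psi)=\bar u\cdot w'\bar v. \tag{6.2}$$

*Step 4: the contradiction.* Suppose first that $\bar s=0$. Then $\bar u=0$, so $\bar\varphi$ is nilpotent by (6.2). By the choice of $V'$ we get $\bar\varphi=0$, which contradicts Step 2.

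Now suppose that $\bar s\ne0$. Then $\bar u\cdot w'\bar v$ is regular, so it lies in $\mathfrak t^*\otimes K^{\rm s}$ by Lemma 6.1. Since $w'\bar v$ is a non-zero vector defined over $k$, it follows that $\bar u\in K^{\rm s}$. But $\bar u^p=\bar s\in K$, and hence $\bar u\in K$.

Thus $\bar s$ is the $p$-th power of a rational section of $\omega$. This section has no poles, because $\bar s$ has none. This contradicts the choice of $D'$. ∎

The following observation shows that the coroots can be considered one at a time.

**Lemma 6.3.** *Let $w\in W$. Suppose that for each $\alpha\in\Phi$ there is $v\in\Lambda\otimes R$ with $wv=\zeta v$ and $\langle v,\alpha^\vee\rangle\in R^\times$. Then $G$ has property $(*)$.*

*Proof.* The reductions of the $\zeta$-eigenvectors of $w$ form a subspace of $\Lambda\otimes k$. It lies in none of the finitely many coroot hyperplanes. Since $k$ is infinite, it does not lie in their union. ∎

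## 7. Groups whose centre is not smooth

In this section we prove Theorem 1(2) when $p$ is good. By Corollary 3.4 and Proposition 6.2, the following lemma suffices.

**Lemma 7.1.** *Suppose that $p$ is good for $G$ and that $Z(G)$ is not smooth. Then some standard quotient of $G$ has property $(*)$.*

*Proof.* Choose $\chi\in\Lambda$ whose image in $\Lambda/\mathbb Z\Phi$ has order $p$. Let $Q_i\subset P_i$ be the root and weight lattices of the components $\Phi_i$ of $\Phi$. Since $\chi\in\mathbb Q\Phi$, we may write $\chi=\sum\chi_i$ with $\chi_i\in P_i$.

After subtracting an element of $\mathbb Z\Phi$, we may assume that each non-zero $\chi_i$ has order $p$ in $P_i/Q_i$. Let $I$ be the set of $i$ with $\chi_i\ne0$. We pass to the standard quotient with root system $\bigcup_{i\in I}\Phi_i$ and character group
$$\Lambda'=\mathbb Z\chi+\bigoplus_{i\in I}Q_i .$$

Let $i\in I$. Since $p$ is good, $\Phi_i$ has type $A_{n-1}$, where $n=n_i$ is divisible by $p$. Write $P_i=\mathbb Z^n/\mathbb Z(1,\dots,1)$. The sum of coordinates identifies $P_i/Q_i$ with $\mathbb Z/n\mathbb Z$, and the class of $\chi_i$ is $j_in/p$ for some integer $j_i$ prime to $p$.

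Label the basis vectors $e_{b,t}$, where $1\le b\le n/p$ and $0\le t<p$. Let $w$ act on each component by $e_{b,t}\mapsto e_{b,t-1}$, with the second index read modulo $p$. Define
$$u_b=\sum_t\zeta^te_{b,t}\in Q_i\otimes R,\qquad v_i=\sum_{b,t}\frac{\zeta^t-1}{\zeta-1}\,e_{b,t}\in P_i\otimes R .$$
Then $wu_b=\zeta u_b$. The sum of all the $e_{b,t}$ is zero in $P_i$, so $(\zeta-1)v_i=\sum_bu_b$. Hence also $wv_i=\zeta v_i$.

The sum of the coordinates of $v_i$ is $\frac{p}{1-\zeta}\cdot\frac np$. So the eigenvector $v=\sum_{i\in I}j_iv_i$ satisfies
$$v\equiv\frac p{1-\zeta}\,\chi\pmod{\textstyle\bigoplus_{i\in I}Q_i\otimes R}.$$
Since $p/(1-\zeta)\in R$, this shows that $v\in\Lambda'\otimes R$.

Now consider a coroot $e_{b,t}-e_{b',t'}$ of $\Phi_i$. If $b\neq b'$, its pairing with $u_b$ is the unit $\zeta^t$. If $b=b'$, its pairing with $v$ is the unit $j_i(\zeta^t-\zeta^{t'})/(\zeta-1)$. The result follows from Lemma 6.3. ∎

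## 8. Bad characteristic

In this section we prove Theorem 1(2) when $p$ is bad. By Corollary 3.4 we may assume that $G$ is simple and adjoint, so that $\Lambda=\mathbb Z\Phi$. We regard $C_2$ as $B_2$.

### 8.1. The general case

**Lemma 8.1.** *Let $G$ be simple and adjoint, and let $p$ be bad for $G$. If $(\Phi,p)$ is neither $(B_n,2)$ nor $(G_2,3)$, then $G$ has property $(*)$.*

*Proof.* Table 2 gives a subsystem $\Psi$, spanned by a set of simple roots, and an element $w$ of its Weyl group. The entry $-1$ means that $w$ is the longest element, which acts as $-1$ on $\mathbb R\Psi$. Any other entry names a subsystem of $\Psi$ of maximal rank, and $w$ is the product of Coxeter elements of its components. In all cases
$$1+w+\dots+w^{p-1}=0\quad\text{on }Q=\mathbb Z\Psi .$$

Normalise the inner product so that the longest coroots of $\Phi$ have squared length $2$. The last column gives the least squared length $\nu$ of a non-zero vector in the coweight lattice $Q^*=\mathrm{Hom}(Q,\mathbb Z)$; see the plates in [Bou].

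**Table 2.** The elements $w$ in bad characteristic.

| $\Phi$ | $p$ | $\Psi$ | $w$ | $\nu$ |
|---|---|---|---|---|
| $C_n\ (n\geq3)$ | $2$ | $C_n$ | $-1$ | $\min(1,n/4)$ |
| $D_n\ (n\geq4)$ | $2$ | $D_{2\lfloor n/2\rfloor}$ | $-1$ | $1$ |
| $G_2$ | $2$ | $G_2$ | $-1$ | $2/3$ |
| $F_4$ | $2$ | $F_4$ | $-1$ | $1$ |
| $E_6$ | $2$ | $D_4$ | $-1$ | $1$ |
| $E_7$ | $2$ | $E_7$ | $-1$ | $3/2$ |
| $E_8$ | $2$ | $E_8$ | $-1$ | $2$ |
| $F_4$ | $3$ | $F_4$ | $A_2\tilde A_2$ | $1$ |
| $E_6,\ E_7$ | $3$ | $E_6$ | $A_2^3$ | $4/3$ |
| $E_8$ | $3$ | $E_8$ | $A_2^4$ | $2$ |
| $E_8$ | $5$ | $E_8$ | $A_4^2$ | $2$ |

We first check that no root of $\Phi$ is orthogonal to $\Psi$. This is clear when $\Psi=\Phi$, and for $D_{n-1}\subset D_n$. For $E_6\subset E_7$, such a root would be an integer multiple of the seventh fundamental weight, of squared length $\frac32a^2$. For $D_4\subset E_6$, it would be an integer combination of the first and sixth fundamental weights, of squared length $\frac43(a^2+ab+b^2)$. Neither expression can equal $2$.

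Let $\alpha\in\Phi$, and let $y\in Q^*$ be the restriction of $\alpha^\vee$ to $Q$. This is the orthogonal projection of $\alpha^\vee$, so $0<|y|^2\le2$.

For $x\in Q$, put
$$v_x=\prod_{j=2}^{p-1}(w-\zeta^j)\,x\in\Lambda\otimes R,$$
where the product is empty if $p=2$. Then $wv_x=\zeta v_x$, and $\bar v_x$ is the reduction of $(w-1)^{p-2}x$. By Lemma 6.3, it suffices to find $x$ with $\langle v_x,\alpha^\vee\rangle\in R^\times$.

Suppose that there is no such $x$. Then $(w^{-1}-1)^{p-2}y\in pQ^*$. The lattice $Q^*$ is a torsion-free $\mathbb Z[\zeta]$-module, with $\zeta$ acting as $w^{-1}$. In $\mathbb Z[\zeta]$, the prime $p$ is a unit multiple of $(\zeta-1)^{p-1}$. Therefore
$$y=(w^{-1}-1)z\quad\text{for some non-zero }z\in Q^*.$$

All eigenvalues of the isometry $w$ on $Q^*\otimes\mathbb C$ are primitive $p$-th roots of unity. Hence
$$2\ \geq\ |y|^2\ \geq\ c_p|z|^2\ \ge\ c_p\nu,\qquad\text{where } c_2=4,\quad c_3=3,\quad c_5=\tfrac12(5-\sqrt5).$$
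But $c_p\nu>2$ in every row of Table 2. This contradiction proves the lemma. ∎

By Proposition 6.2, only the two excluded families remain.

### 8.2. $G=\mathrm{SO}_{2n+1}$ with $n\ge2$ and $p=2$

Let $V$ be the natural module and $\beta$ the polar form of its quadratic form. The radical of $\beta$ is a line. The quotient $V_0$ of $V$ by this line is a symplectic space of dimension $2n$, and $G$ maps onto $\mathrm{Sp}(V_0)$.

The map sending $x\wedge y$ to the endomorphism $z\mapsto\beta(y,z)x-\beta(x,z)y$ is an isomorphism of $G$-modules $\bigwedge^2V\to\mathfrak g$. So $\mathfrak g^*$ is the space of alternating forms on $V$. It contains the submodule $M$ of alternating forms on $V_0$, which has dimension $n(2n-1)$.

Define invariants $c_i$ of degree $i$ on $M$ by
$$\mathrm{Pf}(t\beta+\psi)/\mathrm{Pf}(\beta)=t^n+c_1(\psi)t^{n-1}+\dots+c_n(\psi).$$
We claim that their common zeros lie in the null cone.

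If all $c_i(\psi)$ vanish, then the endomorphism $A=\beta^{-1}\psi$ of $V_0$ is nilpotent. Choose $0\ne z\in\ker A$. Then $AV_0\subset z^\perp$, and both $\beta$ and $\psi$ descend to $z^\perp/\langle z\rangle$. By induction, $A$ stabilises a complete flag which is self-dual for $\beta$. Since $A$ is nilpotent, a cocharacter of $\mathrm{Sp}(V_0)$ adapted to this flag contracts $A$, and hence $\psi$, to $0$. This proves the claim.

Now $\sum_{i=1}^nh^0(\omega^i)=n^2(g-1)+1$. So Lemmas 3.3 and 3.5 give
$$\dim\mathrm{Nilp}(E)\ \geq\ n(n-1)(g-1)-1\ \geq\ 2(g-1)-1=m .$$

### 8.3. $G=G_2$ with $p=3$

Let $V$ be the $7$-dimensional irreducible module, and let $\sigma$ be the special isogeny of $G$. The short root spaces generate an ideal of $\mathfrak g$ isomorphic to $V$, and the quotient of $\mathfrak g$ by this ideal is the twist $V^\sigma$ (see [Ste68, §§10–12]). Since $V$ is self-dual, $V^\sigma$ is a submodule of $\mathfrak g^*$.

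The module $V$ has a non-degenerate invariant quadratic form. The orbit of the highest weight line in $\mathbb P(V)$ is closed of dimension $5$, so it is the whole quadric. Thus every singular vector lies in the null cone, both for $V$ and for $V^\sigma$. Lemmas 3.3 and 3.5 give
$$\dim\mathrm{Nilp}(E)\ \geq\ 7(g-1)-3(g-1)=4(g-1)>m .$$

This completes the proof of Theorem 1.

## 9. Corollaries

*Proof of Corollary 1.* If (4) holds, then (1), (2) and (3) follow from Theorem 1(1). If (4) fails, then every fibre of $\mathrm{Nilp}_G\to\mathrm{Bun}_G$ has dimension at least $m\ge1$, by Theorem 1(2). Hence $\dim\mathrm{Nilp}_G\geq\dim\mathrm{Bun}_G+m$, and each of (1), (2) and (3) fails. ∎

*Proof of Corollary 2.* The centre of $\mathrm{SL}_n/\mu_d$ is $\mu_{n/d}$, and all primes are good in type $A$. In the other types, every prime dividing the order of $\Lambda/\mathbb Z\Phi$ is bad. ∎

### 9.1. Higgs fields with values in the Lie algebra

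Higgs fields are often taken to be sections of $\mathfrak g_E\otimes\omega$. In small characteristic this is a different notion, since $\mathfrak g$ need not be self-dual. Let $\Lambda^\vee$ be the cocharacter group of $T$, and put $\pi_1(G)=\Lambda^\vee/\mathbb Z\Phi^\vee$.

**Theorem 2.** *If $p$ is good for $G$ and $\pi_1(G)$ has no $p$-torsion, then $N_E(\mathfrak g)=0$ for all $E$ in a dense open substack of $\mathrm{Bun}_G$. Otherwise $\dim N_E(\mathfrak g)\ge m$ for every $G$-bundle $E$.*

*Proof.* Suppose first that $p$ is good and $\pi_1(G)$ has no $p$-torsion. Let $\mathfrak g_{\rm sc}$ be the Lie algebra of the simply connected cover of the derived group. Then $\mathfrak g_{\rm sc}\to\mathfrak g$ is injective, and its image contains the null cone $G\cdot\mathfrak n$.

Moreover $\mathfrak g_{\rm sc}\cong\mathfrak g^*_{\rm ad}$, by the trace form in type $A$ and by Theorem 3.2(1) in the other types. Hence $N_E(\mathfrak g)=\mathrm{Nilp}(E_{\rm ad})$, where $E_{\rm ad}$ is the induced $G_{\rm ad}$-bundle.

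The non-empty fibres of $\mathrm{Bun}_G\to\mathrm{Bun}_{G_{\rm ad}}$ are torsors under $\mathrm{Bun}_{Z(G)}$, which has dimension $(g-1)\dim Z(G)$. By Theorem 1(1) for $G_{\rm ad}$, the bundles with $N_E(\mathfrak g)\neq0$ therefore form a closed substack of dimension less than $(g-1)\dim G$.

For the second assertion, note that Section 6 uses only the bundle $E_{\rm ad}$. It remains valid when
$$\mathfrak g^*,\ \mathfrak n^\perp,\ \mathfrak b^\perp,\ \Lambda,\ \alpha^\vee\qquad\text{are replaced by}\qquad\mathfrak g,\ \mathfrak b,\ \mathfrak n,\ \Lambda^\vee,\ \alpha .$$
The only change is in the proof of Lemma 6.1. The relevant map is now $x\mapsto[x,\psi]$ on $\mathfrak g/\mathfrak b$, which is triangular with diagonal entries $\pm\langle\alpha,\varepsilon(\psi)\rangle$. So the conclusion of Proposition 6.2 holds for $N_E(\mathfrak g)$ whenever the dual group has property $(*)$.

Apply Lemma 7.1 or Lemma 8.1 to the dual group of $G$. A standard quotient of the dual group corresponds to a semisimple group $G'$ with a homomorphism $G'\to G$, whose kernel is central and whose image is normal. The group $G$ acts on $\mathfrak g'$ through $G'_{\rm ad}$, and it acts trivially on the kernel of $\mathfrak g'\to\mathfrak g$. By Lemma 3.3 it suffices to bound $\dim N_E(\mathfrak g')$.

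This settles all cases except $G'=\mathrm{Sp}_{2n}$ with $n\geq2$ and $p=2$, and $G'=G_2$ with $p=3$. In the first case $\mathfrak g'$ is the space of symmetric bilinear forms on the natural module, so it contains the module $M$ of Section 8.2. In the second case $\mathfrak g'$ contains the module $V$ of Section 8.3. The estimates in those sections, applied to the adjoint group of $G'$, give the required bound. ∎
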